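# Defect modes at an arbitrary band edge of a periodic Schrödinger operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoefer and Weinstein constructed eigenvalues of $-\Delta+V(x)+\varepsilon^2Q(\varepsilon x)$, with $V$ periodic, near a simple band edge with definite effective mass. We remove all hypotheses on the edge. In every dimension we determine the limit of each rescaled eigenvalue, and we prove a counting law of order $\varepsilon^{-\theta}|\log\varepsilon|^\ell$. Either $\theta=\ell=0$ or $\theta\ge1/2$, and the value $1/2$ is attained by a smooth potential. For smooth $Q$, all isolated levels have complete asymptotic expansions.

## 1. Introduction

Let $V\in L^\infty(\mathbb R^d)$ be real and periodic with respect to a lattice $\Gamma$. Let $Q\in C_0(\mathbb R^d)$ be real, that is, continuous and tending to zero at infinity. We study the eigenvalues of
$$H_\varepsilon=-\Delta+V(x)+\varepsilon^2Q(\varepsilon x)$$
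that emerge from an edge $E_*$ of a spectral gap of $H_0=-\Delta+V$.

**Known results.** Hoefer and Weinstein [HW, Theorem 3.1] treat an edge attained at a single periodic or antiperiodic quasimomentum, by a simple Bloch eigenvalue with definite Hessian. Let $A$ be the inverse effective mass matrix. They show that a simple discrete eigenvalue $e$ of $-\nabla\cdot A\nabla+Q$ produces an eigenvalue $E_*+\varepsilon^2e+\cdots$ of $H_\varepsilon$, expanded to all orders. They indicate the extension to multiple $e$. They do not show that all eigenvalues arise in this way.

The closest other results that I know are the following.

- Duchêne, Vukićević and Weinstein [DVW] treat other scalings of the defect in one dimension.
- Birman and Suslina [BS] prove resolvent approximations at simple nondegenerate edges. Armstrong and Venkatraman [AV] obtain high-order expansions, including multiple levels, for divergence-form operators with a confining potential.
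- Zelenko [Z] treats weak coupling, $H_0+\gamma W(x)$, at simple edges of Morse or Morse–Bott type.
- For multiple edges, Luttinger and Kohn [LK] formally derived a matrix effective Hamiltonian. Meng [M] constructs quasimodes from matrix effective Hamiltonians in a semiclassical scaling.
- Time-dependent effective mass theorems are proved in [AP] and, with degenerate critical points or crossings under geometric hypotheses, in [CFM]. They concern finite times and do not determine the eigenvalues.

Tao and Yang [TY] recently proved that all edges are simple and nondegenerate for a residual set of potentials. This gives no information about a prescribed $V$. Symmetry can force multiple edges, and degenerate edges occur in one-parameter families (§7).

**What is new.** Theorems 1–3 hold at *every* edge of *every* $H_0$. The edge may be multiple, degenerate, or attained on a singular set. Theorem 1 accounts for all eigenvalues on the scale $\varepsilon^2$. Besides discrete levels, it finds an interval that the eigenvalues fill densely. Theorem 2 counts the eigenvalues. Theorem 3 extends the Hoefer–Weinstein expansion to arbitrary edges. Theorem 4 shows that the new behaviour occurs for a smooth electric potential. To my knowledge, no earlier result gives these limits or this counting law without structural assumptions on the edge.

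**Credit for methods.** Describing a spectrum through limiting polynomial models goes back to Melin [Me] and Helffer–Nourrigat [HN]. Subanalytic geometry was used in Floquet theory by Gérard and Nier [GN]. We also use IMS localization, a momentum-space analogue of the Pastur–Shubin trace formula, and the two-scale ansatz of [HW].

## 2. Results

A *band edge* is a point $E_*\in\sigma(H_0)$ such that, for some sign $s=\pm1$ and some $g>0$, the operator $T=s(H_0-E_*)$ has no spectrum in $(-g,0)$. Put
$$q=sQ,\qquad q_\varepsilon(x)=q(\varepsilon x),\qquad A_\varepsilon=s\varepsilon^{-2}(H_\varepsilon-E_*)=\varepsilon^{-2}T+q_\varepsilon .$$
The spectrum of $A_\varepsilon$ in $(-g\varepsilon^{-2}+\|q\|_\infty,0)$ is discrete by Weyl's theorem, and it lies in $[-\|q\|_\infty,0)$. List it with multiplicity as $a_1(\varepsilon)\le a_2(\varepsilon)\le\cdots$, and complete the list by zeros if it is finite. The defect eigenvalues are $E_*+s\varepsilon^2a_j(\varepsilon)$, for $a_j(\varepsilon)<0$.

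Let $\mathfrak h=L^2(\mathbb R^d/\Gamma)$, with normalized measure, and let $D=-i\nabla$. Let $\mathcal B$ be a closed fundamental parallelepiped of the dual lattice $\Gamma^*$. The Bloch fibres of $T$ are the operators
$$T(k)=s\big((D+k)^2+V-E_*\big)\quad\text{on }\mathfrak h .$$
Put $F_k=\ker T(k)$ and $\Sigma=\{k:F_k\neq0\}$. Call $k\in\Sigma$ a *peak* if $\dim F_{k'}<\dim F_k$ for all $k'\ne k$ near $k$. The set $\Sigma_0$ of peaks is finite modulo $\Gamma^*$ (§3), and it may be empty.

For $k\in\Sigma$, let $\Pi_k$ be the projection onto $F_k$, and let $T(k)^{-1}$ denote the reduced resolvent. The *Luttinger–Kohn symbol* is the operator on $F_k$ given by
$$P_k(\xi)=s|\xi|^2-4\,\Pi_k\,\xi\cdot(D+k)\,T(k)^{-1}\,\xi\cdot(D+k)\,\Pi_k .$$
It is nonnegative (§3). When $\dim F_k=1$ it equals $s\,\xi\cdot A\xi$. We call the edge *elliptic* if $P_k(\xi)>0$ for all $k\in\Sigma$ and $\xi\ne0$.

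**Tangents.** For $\varepsilon^2<g/2$ put
$$\rho_{k,\varepsilon}(\xi)=\big(1+\varepsilon^{-2}T(k+\varepsilon\xi)\big)^{-1}.$$
Let $F\subset\mathfrak h$ be finite-dimensional. Let $P$ be a polynomial of degree at most two on $\mathbb R^d$ whose values are nonnegative operators on $F$. Put $\rho_P=(1+P)^{-1}\oplus0$ on $F\oplus F^\perp$.

We write $(k_n,\varepsilon_n)\to P$ if $k_n$ converges, $\varepsilon_n\to0$, and $\rho_{k_n,\varepsilon_n}\to\rho_P$ in operator norm, locally uniformly in $\xi$. We then call $P$ a *tangent*, with *base point* $\lim k_n$. It is *trivial* if $F=0$. For example, $(k,\varepsilon_n)\to P_k$ for $k\in\Sigma$.

Let $\mathcal T_\infty$ be the set of tangents obtained from sequences with $\operatorname{dist}(k_n,\Sigma_0)/\varepsilon_n\to\infty$. It does not depend on $Q$. Define $L_P=P(D)+q$ on $L^2(\mathbb R^d;F)$, and set
$$L=\bigoplus_{k\in\Sigma_0/\Gamma^*}L_{P_k},\qquad e_\infty=\inf\Big(\{0\}\cup\bigcup_{P\in\mathcal T_\infty}\sigma(L_P)\Big).$$
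Let $\lambda_j(L)$ be the min–max values of $L$, with $\lambda_j(L)=+\infty$ if there are no peaks.

**Theorem 1 (all eigenvalues).** *Let $E_*$ be any band edge and let $Q\in C_0(\mathbb R^d)$.*

*(a) For every $j$,*
$$\lim_{\varepsilon\to0}a_j(\varepsilon)=e_j:=\min\{\lambda_j(L),e_\infty\}.$$
*The spectrum of $L$ below $e_\infty$ is discrete, so $e_j\to e_\infty$.*

*(b) If an open interval in $(-\infty,0)$ meets $[e_\infty,0)$, then for some $\gamma>0$ and all small $\varepsilon$ it contains at least $\varepsilon^{-\gamma}$ of the $a_j(\varepsilon)$. Together with (a), this shows that $\{0\}\cup\{a_j(\varepsilon)\}_j$ converges in Hausdorff distance to $\{e_j\}_j\cup[e_\infty,0]$.*

*(c) If the edge is elliptic, then $\Sigma=\Sigma_0$ and $e_\infty=0$. If $\dim F_k\le1$ for all $k$, then $e_\infty$ is the infimum of $0$ and the numbers $\inf\sigma(L_{P_k})$, taken over the $k\in\Sigma$ at which the quadratic form $P_k$ is degenerate.*

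Let $\operatorname{vol}(\varepsilon)$ be the measure of $\{k\in\mathcal B:\sigma(T(k))\cap[0,\varepsilon^2]\ne\emptyset\}$.

**Theorem 2 (counting law).** *Let $E_*$ be any band edge.*

*(a) There are $c_0>0$, a rational $\theta\in[0,d)$ and an integer $\ell\ge0$ such that*
$$\varepsilon^{-d}\operatorname{vol}(\varepsilon)\sim c_0\,\mathsf n(\varepsilon),\qquad \mathsf n(\varepsilon):=\varepsilon^{-\theta}|\log\varepsilon|^\ell .$$
*If the edge is elliptic, then $\theta=\ell=0$. Otherwise $\theta\ge1/2$.*

*(b) There is a nonzero measure $\mathfrak m$ on the nontrivial tangents, independent of $Q$, with the following property. For all $Q\in C_0\cap L^2$, all $f\in C_c((-\infty,0))$ and every closed unit cube $\mathsf C\subset\mathbb R^d$,*
$$\lim_{\varepsilon\to0}\frac1{\mathsf n(\varepsilon)}\sum_jf(a_j(\varepsilon))=\int\operatorname{Tr}\big(1_{\mathsf C}(D)f(L_P)1_{\mathsf C}(D)\big)\,d\mathfrak m(P)=:\nu_Q(f),$$
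*and this number is finite.*

*(c) Let $Q\in C_0\cap L^2$. If $q$ is negative somewhere, then $\nu_{tQ}\ne0$ for all large $t$. If $d\le3$, the edge is not elliptic, and $0\not\equiv q\le0$, then $\nu_Q\ne0$.*

Thus, at a non-elliptic edge in dimension at most three, every attractive profile binds at least a constant times $\varepsilon^{-1/2}$ states at depth of order $\varepsilon^2$.

**Theorem 3 (expansions).** *Let $E_*$ be any band edge, and let $Q\in C_0$ be smooth with bounded derivatives. Let $e<e_\infty$ be an eigenvalue of $L$ of multiplicity $r$. Each of the $r$ eigenvalues $a_j(\varepsilon)$ that tend to $e$ has a complete asymptotic expansion in integer powers of $\varepsilon$.*

*For every $N$, the sum of their eigenspaces has an asymptotically orthonormal basis of functions of the form*
$$\varepsilon^{d/2}e^{ik\cdot x}\sum_{n=0}^N\varepsilon^nW_n(\varepsilon x,x)+O_{H^2}(\varepsilon^{N+1}).$$
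*Here $k$ is a peak, $W_n\in H^\infty(\mathbb R^d;H^2(\mathbb R^d/\Gamma))$, and $L_{P_k}W_0=eW_0$.*

In the setting of [HW] there is one peak, $e_\infty=0$, and $sL$ is their homogenized operator. Theorem 3 gives their expansion for smooth $Q$. Theorem 1 shows that there are no other eigenvalues at depth of order $\varepsilon^2$.

**Theorem 4 (sharpness).** *There is a smooth $\mathbb Z^2$-periodic $V$ with a band edge, $s=1$, attained at a single $k_*$ modulo $\Gamma^*$ by a simple band function $E$. In suitable orthonormal coordinates,*
$$E(k_*+\kappa)-E_*=(\beta\kappa_1^4+\alpha\kappa_2^2)(1+o(1)),\qquad\alpha,\beta>0 .$$
*At this edge $\theta=1/2$ and $\ell=0$. For $Q\in C_0\cap L^2$ and $\lambda<0$,*
$$\lim_{\varepsilon\to0}\varepsilon^{1/2}\,\#\{j:a_j(\varepsilon)<\lambda\}=\frac1{\pi\beta^{1/4}}\int_{\mathbb R}\sum_n\big(\lambda-\mu_n(y_1)\big)_+^{1/4}\,dy_1,$$
*where $\mu_n(y_1)$ are the negative eigenvalues of $-\alpha\partial_{y_2}^2+Q(y_1,\cdot)$.*

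Degenerate edges were previously known for magnetic, discrete and graph operators; see [Ku, FK, BK].

## 3. The structure of tangents

We use standard analytic perturbation theory [K] and the following facts about a bounded subanalytic set $X$.

- **(S1)** $X$ has finitely many connected components [BM].
- **(S2)** Every point of $\overline X$ is the initial point of an analytic arc that otherwise lies in $X$ [BM].
- **(S3)** If $X\subset\mathbb R^d\times\mathbb R$, the volume of $\{k:(k,\varepsilon)\in X\}$ is a polynomial in globally subanalytic functions of $\varepsilon$ and their logarithms [CLR]. By Puiseux expansion, it either vanishes for small $\varepsilon>0$ or is asymptotic to $C\varepsilon^a|\log\varepsilon|^b$, with $C>0$, $a\in\mathbb Q$ and $b\in\mathbb N_0$.

**Charts.** Fix $k_0$ and let $m=\dim F_{k_0}$. Near $k_0$, choose a real-analytic isometry $U(k):\mathbb C^m\to\mathfrak h$ onto the spectral subspace of the eigenvalues of $T(k)$ near zero. Then
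$$T(k)U(k)=U(k)h(k),$$
where $h$ is analytic and $h(k_0)=0$. Since $E_*$ is an edge, $h\ge0$. Uniformly for $k'=k+\varepsilon\xi$ near $k_0$,
$$\rho_{k,\varepsilon}(\xi)=U(k')\big(1+\varepsilon^{-2}h(k')\big)^{-1}U(k')^*+O(\varepsilon^2).\tag{1}$$
A *chart* is an open ball about $k_0$ such that all this holds near its closure. Peaks in a chart are isolated points of the semianalytic sets $\{\dim\ker h=j\}$. By (S1) there are finitely many.

Suppose $h(k)=0$. Then $dh(k)=0$, because $h\ge0$. Write
$$T(k+\xi)=T(k)+T_1+s|\xi|^2,\qquad T_1=2s\,\xi\cdot(D+k),$$
and let $U_i,h_i$ be the Taylor terms of degree $i$ at $k$. The identity $TU=Uh$ gives
$$T(k)U_1+T_1U_0=0,\qquad \Pi_k(T_1U_1+s|\xi|^2U_0)=U_0h_2 .$$
Hence
$$\Pi_kT_1\Pi_k=0,\qquad P_k(\xi)=\tfrac12U(k)\,d^2h(k)[\xi,\xi]\,U(k)^*\ge0 .\tag{2}$$

**Lemma 5.** *Every sequence with $k_n\to k_0$ and $\varepsilon_n\to0$ has a subsequence that converges to a tangent $P$, with $F\subset F_{k_0}$. If $F=F_{k_0}\neq0$, the quadratic part of $P$ is $P_{k_0}$.*

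*Proof.* Use the chart at $k_0$. Locally uniformly in $\xi$,
$$M_n(\xi):=\varepsilon_n^{-2}h(k_n+\varepsilon_n\xi)=M_n(0)+l_n(\xi)+h_2(\xi)+o(1),$$
where $l_n$ is linear and $h_2=\frac12d^2h(k_0)$. Put $S_n=(1+M_n(0))^{-1/2}$, so that $0<S_n\le1$. Then
$$G_n:=S_n(1+M_n)S_n=1+S_nl_nS_n+S_nh_2S_n+o(1),\qquad G_n\ge S_n^2 .$$
Evaluating at $\pm\xi$ shows that $S_nl_n(\xi)S_n$ is bounded. Along a subsequence, therefore, $S_n\to S$ and
$$G_n\to G=1+l+Sh_2S\ge S^2,$$
with $l$ linear.

Write $G$ in blocks with respect to $\operatorname{ran}S\oplus\ker S$, and let $S_1$ be the invertible part of $S$. The block $G_{22}=1+l_{22}(\xi)$ is nonnegative for all $\xi$, so $G_{22}=1$. The blocks $G_{12}$ and $G_{21}$ are linear. Hence the Schur complement $G'=G_{11}-G_{12}G_{21}$ is a polynomial of degree at most two. Testing $G\ge S^2$ on $(v,-G_{21}v)$ gives $G'\ge S_1^2$.

Thus $G$ is invertible, and locally uniformly
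$$(1+M_n)^{-1}=S_nG_n^{-1}S_n\to S_1(G')^{-1}S_1\oplus0 .$$
By (1) we obtain the tangent $P=S_1^{-1}G'S_1^{-1}-1\ge0$, transported by $U(k_0)$. If $\ker S=0$, its quadratic part is $h_2$. ∎

The definition gives two covariance rules. If $(k_n,\varepsilon_n)\to P$, $\eta_n\to\eta$ and $\tau_n\to\tau>0$, then
$$(k_n+\varepsilon_n\eta_n,\varepsilon_n)\to P(\cdot+\eta),\qquad (k_n,\varepsilon_n/\tau_n)\to\tau^2P(\cdot/\tau).\tag{3}$$

Fix a finite set $Z\ni0$ such that a polynomial of degree at most two is determined by its values on $Z$. In a chart put
$$J(k,\varepsilon)=\big(k,(J_\xi)_{\xi\in Z}\big),\qquad J_\xi=\big(1+\varepsilon^{-2}h(k+\varepsilon\xi)\big)^{-1}.$$
The graph of $J$ is bounded and semianalytic, since $(\varepsilon^2+h(k+\varepsilon\xi))J_\xi=\varepsilon^2$.

If $(k_n,\varepsilon_n)\to P$, then by (1) the sequence $J(k_n,\varepsilon_n)$ converges, and its limit determines $\rho_P|_Z$, hence $P$. By Lemma 5, any other sequence with $\varepsilon_n\to0$ and the same limit of $J$ also converges to $P$.

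The next lemma shows that each element of $\mathcal T_\infty$ is approximated at many quasimomenta, for *every* small $\varepsilon$.

**Lemma 6.** *Let $P\in\mathcal T_\infty$ be nontrivial, and let $k_0$ be the base point of a defining sequence.*

*(i) There is $\gamma>0$ with the following property. For every neighbourhood $\mathcal N$ of $\rho_P$, every neighbourhood $\Omega$ of $k_0$, and all small $\varepsilon$, the set $\{k\in\Omega:\rho_{k,\varepsilon}\in\mathcal N\}$ contains an arc of diameter at least $\varepsilon^{1-\gamma}$.*

*(ii) $P$ is constant in some direction $\omega$.*

*(iii) If $\inf\sigma(L_P)<0$, then $\sigma(L_P)\supset[\inf\sigma(L_P),0)$.*

*Proof.* (i) Let $(k_n,\varepsilon_n)$ be the defining sequence. After passing to a subsequence, there are two cases.

*Case 1: $|k_n-k_0|/\varepsilon_n\to\infty$.* Apply (S2) to the set of triples $(\varepsilon,J(k,\varepsilon),t)$ with $t^2|k-k_0|^2=\varepsilon^2$ and $0<t<1$, at the point $(0,\lim J(k_n,\varepsilon_n),0)$. Parametrize the resulting arc by $\varepsilon$. We obtain a continuous curve with $(k(\varepsilon),\varepsilon)\to P$ and
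$$k(\varepsilon)=k_0+\varepsilon^a(w+o(1)),\qquad w\neq0,\quad 0<a<1 .$$
By (3), $(k(\tau_n\varepsilon_n'),\varepsilon_n')\to P$ whenever $\tau_n\to1$ and $\varepsilon_n'\to0$. So there is $\tau_0>1$ such that $\rho_{k(\tau\varepsilon),\varepsilon}\in\mathcal N$ for $1\le\tau\le\tau_0$ and all small $\varepsilon$. This arc has diameter at least a constant times $\varepsilon^a$. Any $\gamma\in(0,1-a)$ works.

*Case 2: $(k_n-k_0)/\varepsilon_n\to\eta$.* Then $k_0\in\Sigma\setminus\Sigma_0$ and $P=P_{k_0}(\cdot+\eta)$. Since $k_0$ is not a peak, it is not isolated in $\{h=0\}$. By (S2) there is a nonconstant analytic arc $k(t)$ in $\{h=0\}$ starting at $k_0$. On this arc $dh=0$, so
$$\varepsilon^{-2}h\big(k(t)+\varepsilon\eta+\varepsilon\xi\big)=\tfrac12d^2h(k(t))[\xi+\eta,\xi+\eta]+O(\varepsilon)$$
locally uniformly in $\xi$. For small fixed $t_0$, the arc $\{k(t)+\varepsilon\eta:0\le t\le t_0\}$ has the required properties with $\gamma=1/2$.

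(ii) Apply (i) to shrinking neighbourhoods. On the arcs choose pairs of points $k_n'$ and $k_n'+\varepsilon_n'\omega_n$ with $|\omega_n|=1$, and pass to a subsequence with $\omega_n\to\omega$. By (3), $P(\cdot+\omega)=P$. A polynomial with period $\omega$ is constant in the direction $\omega$.

(iii) By (ii), $L_P$ is the direct integral over $t\in\mathbb R$ of the operators $P(D')+q(\cdot+t\omega)$ on $L^2(\omega^\perp;F)$. The potentials are continuous in $t$ in the sup norm. Hence the spectrum of each fibre lies in $\sigma(L_P)$, and its infimum is continuous in $t$. As $t\to\infty$ the potentials tend uniformly to zero, so this infimum has a nonnegative limit. Apply the intermediate value theorem. ∎

## 4. Proof of Theorem 1

### Transplantation and localization

For $v\in L^2(\mathbb R^d;\mathfrak h)$ with unitary Fourier transform $\hat v$, put
$$(I_{k,\varepsilon}v)(x)=\Big(\frac{\varepsilon}{2\pi}\Big)^{d/2}\int_{|\xi|\le\varepsilon^{-1/2}}e^{i(k+\varepsilon\xi)\cdot x}\,\hat v(\xi)(x)\,d\xi .$$
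Let $\mathcal E_K$ be the space of $v$ with $\hat v$ supported in $|\xi|\le K$. For small $\varepsilon$, the Bloch–Plancherel identity shows that $I_{k,\varepsilon}$ is a partial isometry. It maps $\mathcal E_K$ unitarily onto the functions with quasimomenta in the ball $B(k,K\varepsilon)$.

For bounded Borel functions $\phi$, and for $\tilde q$ with Fourier transform in $C_c^\infty$,
$$\phi(T)I_{k,\varepsilon}=I_{k,\varepsilon}\,\phi(T(k+\varepsilon D)),\qquad \tilde q_\varepsilon I_{k,\varepsilon}=I_{k,\varepsilon}\,\tilde q\quad\text{on }\mathcal E_K,\tag{4}$$
once $\varepsilon$ is small in terms of $K$ and $\tilde q$.

Fix $c=2\|q\|_\infty+1$ and define
$$R_\varepsilon=(\varepsilon^{-2}T+c)^{-1},\qquad B_\varepsilon=(A_\varepsilon+c)^{-1},$$
$$R_P=(P(D)+c)^{-1}\oplus0,\qquad B_P=(L_P+c)^{-1}\oplus0 .$$
The last two operators act on $L^2(\mathbb R^d;\mathfrak h)$. In both cases, for small $\varepsilon$ and with subscripts omitted,
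$$\|R\|\le1/c,\qquad\|B\|\le1,\qquad B=R-RqB=\sum_{i\ge0}(-1)^iR(qR)^i .\tag{5}$$

**Lemma 7.** *Let $(k_n,\varepsilon_n)\to P$ and $I_n=I_{k_n,\varepsilon_n}$. For every $K$ and every $\varphi\in C([-1,1])$,*
$$\big\|\big(\varphi(B_{\varepsilon_n})I_n-I_n\varphi(B_P)\big)\big|_{\mathcal E_K}\big\|\to0 .$$

*Proof.* Approximate $\varphi$ by a polynomial, truncate the series (5), and approximate $q$ uniformly by some $\tilde q$ as in (4). Up to an arbitrarily small error, uniform in $n$, both operators $\varphi(B)$ become one fixed noncommutative polynomial in $R$ and $\tilde q$.

By (4), $I_n$ intertwines this polynomial on $\mathcal E_K$ with the same polynomial in $r_n(D)$ and $\tilde q$, where
$$r_n(\xi)=\big(c+\varepsilon_n^{-2}T(k_n+\varepsilon_n\xi)\big)^{-1}.$$
Only $\xi$ in a fixed ball is involved. On that ball $r_n\to(c+P)^{-1}\oplus0$ uniformly. ∎

We identify functions on $\mathbb R^d/\Gamma^*$ with multipliers in the quasimomentum. Let $\Theta=(\chi_i)$ be a finite family of real functions with $\sum\chi_i^2=1$ and $|\Theta(k)-\Theta(k')|\le\kappa|k-k'|/\varepsilon$. Then
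$$\Big\|B_\varepsilon-\sum_i\chi_iB_\varepsilon\chi_i\Big\|\le\varpi(\kappa),\qquad\lim_{\kappa\to0}\varpi(\kappa)=0,\tag{6}$$
where $\varpi$ depends only on $q$.

To see this, note that $\Theta:u\mapsto(\chi_iu)$ is an isometry commuting with $T$. By the resolvent identity, the left side of (6) is at most $\|[q_\varepsilon,\Theta]\|$. Multiplication by $e^{i\varepsilon\eta\cdot x}$ shifts the quasimomentum by $\varepsilon\eta$, so its commutator with $\Theta$ has norm at most $\kappa|\eta|$. Hence
$$\|[q_\varepsilon,\Theta]\|\le2\|q-\tilde q\|_\infty+\kappa\int|\eta|\,|\hat{\tilde q}(\eta)|\,d\eta$$
for every $\tilde q$ as in (4). This proves (6).

Let $b_j(B)$ be the supremum, over $j$-dimensional subspaces, of the minimum Rayleigh quotient of $B$. Since $\sup\sigma_{\rm ess}(B_\varepsilon)=1/c$,
$$b_j(B_\varepsilon)=\frac1{a_j(\varepsilon)+c}.$$
Put $b_\infty=1/(e_\infty+c)$ and $b_j^L=1/(\lambda_j(L)+c)$.

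### Step 1: part (b)

By Lemma 6(iii), the interval contains a point $\lambda\in\sigma(L_P)$ for some $P\in\mathcal T_\infty$. Put $b=1/(\lambda+c)$. Choose $\delta>0$ so that $t\mapsto1/t-c$ maps $[b-4\delta,b+4\delta]$ into the interval. Choose $K$ and a unit vector $v\in\mathcal E_K$ with $\|(B_P-b)v\|<\delta$.

By Lemma 7 there is a neighbourhood $\mathcal N$ of $\rho_P$ such that
$$\|(B_\varepsilon-b)I_{k,\varepsilon}v\|\le2\delta$$
whenever $\varepsilon$ is small, $k$ is near the base point, and $\rho_{k,\varepsilon}\in\mathcal N$.

On the arc of Lemma 6(i), choose $N\ge\varepsilon^{-\gamma}/(3K)$ points at mutual distances at least $3K\varepsilon$. The corresponding vectors $I_{k,\varepsilon}v$ are orthonormal. Each has at least $3/4$ of its squared norm in the spectral subspace of $B_\varepsilon$ for $[b-4\delta,b+4\delta]$. The projection onto that subspace therefore has trace at least $3N/4$.

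Decreasing $\gamma$ gives the count in (b). In particular $\limsup a_j(\varepsilon)\le e_\infty$ for every $j$. This last inequality is trivial if $e_\infty=0$.

### Step 2: the upper bound from $L$

Suppose there are peaks. Take a $j$-dimensional space of vectors with compact Fourier support that almost realizes $b_j((L+c)^{-1})=b_j^L$. Apply the map $(v_k)\mapsto\sum_kI_{k,\varepsilon}v_k$, where $k$ runs over the peaks. For small $\varepsilon$ it is isometric on this space, and by Lemma 7 it asymptotically intertwines the resolvents. Hence $\liminf b_j(B_\varepsilon)\ge b_j^L$.

Together with Step 1, this gives $\limsup a_j(\varepsilon)\le e_j$.

### Step 3: the lower bound

Fix $\delta>0$, and fix $\kappa$ with $\varpi(\kappa)\le\delta$. There are partitions as in (6) whose members are supported in balls of radius $K\varepsilon$, with $K$ independent of $\varepsilon$.

We claim that for some $K_1$ and all small $\varepsilon$,
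$$\langle u,B_\varepsilon u\rangle\le(b_\infty+\delta)\|u\|^2$$
whenever the quasimomenta of $u$ lie in a ball $B(k,K\varepsilon)$ with $\operatorname{dist}(k,\Sigma_0)\ge K_1\varepsilon$.

Otherwise there are counterexamples with $k_n\in\mathcal B$, $\varepsilon_n\to0$ and $\operatorname{dist}(k_n,\Sigma_0)\ge n\varepsilon_n$. By Lemma 5, a subsequence converges to some $P\in\mathcal T_\infty$. Lemma 7 then contradicts $B_P\le b_\infty$.

By the claim and (6), with $K_2=K_1+K$,
$$\langle u,B_\varepsilon u\rangle\le(b_\infty+2\delta)\|u\|^2\tag{7}$$
whenever all quasimomenta of $u$ are at distance at least $K_2\varepsilon$ from $\Sigma_0$.

Now take a second partition as in (6), with one function $\chi_k$ for each peak and one further function $\chi_\infty$. We require $\chi_k=1$ on $B(k,K_2\varepsilon)$ and $\operatorname{supp}\chi_k\subset B(k,K_3\varepsilon)$. This is possible with $K_3$ independent of $\varepsilon$. Write $\chi_ku=I_{k,\varepsilon}v_k$ with $v_k\in\mathcal E_{K_3}$. By (6), (7) and Lemma 7, for small $\varepsilon$,
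$$\langle u,B_\varepsilon u\rangle\le\sum_k\langle v_k,B_{P_k}v_k\rangle+b_\infty\|\chi_\infty u\|^2+4\delta\|u\|^2 .$$
The map $u\mapsto((v_k),\chi_\infty u)$ is an isometry. Therefore
$$b_j(B_\varepsilon)\le\max\{b_j^L,b_\infty\}+4\delta .$$
Since $\delta$ is arbitrary, $\liminf a_j(\varepsilon)\ge e_j$.

### Step 4: discreteness

Let $k$ be a peak. By (7), Lemma 7 and density,
$$\langle v,B_{P_k}v\rangle\le(b_\infty+2\delta)\|v\|^2\quad\text{if }\hat v=0\text{ on }|\xi|\le K_2 .$$
Let $\lambda<0$ lie in $\sigma_{\rm ess}(L_{P_k})$, with normalized Weyl sequence $v_n\rightharpoonup0$. Then
$$1_{|D|\le K_2}\,v_n=-1_{|D|\le K_2}(P_k(D)-\lambda)^{-1}q\,v_n+o(1)\to0,$$
because the operator on the right is compact. Hence $1/(\lambda+c)\le b_\infty+2\delta$. Letting $\delta\to0$ gives $\lambda\ge e_\infty$. This completes (a).

### Step 5: part (c)

Suppose the edge is elliptic. By (2), $h(k')\ge C^{-1}|k'-k|^2$ in a chart at any $k\in\Sigma$. So $\Sigma=\Sigma_0$, and the least nonnegative eigenvalue of $T(k')$ is comparable to $\operatorname{dist}(k',\Sigma_0)^2$. All elements of $\mathcal T_\infty$ are then trivial, so $e_\infty=0$.

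Suppose instead that $\dim F_k\le1$ for all $k$. By Lemma 5, a nontrivial tangent at $k$ is a nonnegative scalar polynomial with quadratic part $P_k$. It therefore equals $P_k(\cdot+\eta)+t$ with $t\ge0$, and $\inf\sigma(L_P)\ge\inf\sigma(L_{P_k})$. If $P\in\mathcal T_\infty$, then $P_k$ is degenerate by Lemma 6(ii).

Conversely, let $P_k(\omega)=0$ with $\omega\ne0$. Then $h(k+t\omega)$ is nonnegative and $O(t^3)$, hence $O(t^4)$. Any tangent along $k_n=k+\varepsilon_n^{2/3}\omega$ is therefore nontrivial and vanishes at $\xi=0$. So it equals $P_k$, and $P_k\in\mathcal T_\infty$. ∎

## 5. Proof of Theorem 2

### Part (a)

Cover $\mathcal B$ by finitely many charts and partition it into semialgebraic pieces subordinate to them. In a chart, for small $\varepsilon$, the condition defining $\operatorname{vol}(\varepsilon)$ says that $h(k)-\varepsilon^2$ is not positive definite. So (S3) applies.

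We have $\operatorname{vol}(\varepsilon)\ge C^{-1}\varepsilon^d$, since $h=O(|k-k_0|^2)$ in a chart at $k_0\in\Sigma$. Also $\operatorname{vol}(\varepsilon)\to|\Sigma\cap\mathcal B|=0$, because $H_0$ has no eigenvalues (Thomas's theorem; see [Ku]). This gives the asymptotic formula with $0\le\theta<d$.

For an elliptic edge, Step 5 above gives $\operatorname{vol}(\varepsilon)\asymp\varepsilon^d$, so $\theta=\ell=0$.

For a non-elliptic edge, (2) gives $k\in\Sigma$ and unit vectors $\omega,z$ such that $\phi(k')=\langle z,h(k')z\rangle$ satisfies $\phi(k+t\omega)=O(t^3)$. Since $\phi\ge0$, this is $O(t^4)$. Moreover,
$$\phi(k'+\eta)\le\phi(k'+\eta)+\phi(k'-\eta)\le2\phi(k')+C|\eta|^2 .$$
So $\phi\le\varepsilon^2$ on a tube of length $\asymp\varepsilon^{1/2}$ and radius $\asymp\varepsilon$. Hence $\theta\ge1/2$.

### The measure

For a small fixed $\varepsilon_0$, let $\mathcal K$ be the closure of
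$$\{(k,\varepsilon,\rho_{k,\varepsilon}):k\in\mathcal B,\ 0<\varepsilon\le\varepsilon_0\}.$$
By Lemma 5 it is compact and metrizable. Its part $\mathcal K_0$ at $\varepsilon=0$ consists of tangents with their base points.

Let $\mathcal K^\times=\{\rho(0)\ne0\}$, an open subset of $\mathcal K$. Let $\mathfrak m_\varepsilon$ be the image of $\varepsilon^{-d}\mathsf n(\varepsilon)^{-1}dk$ under $k\mapsto(k,\varepsilon,\rho_{k,\varepsilon})$. We show that $\mathfrak m_\varepsilon$ converges vaguely on $\mathcal K^\times$.

For $\delta>0$ and small $\varepsilon$, part (a) gives
$$\mathfrak m_\varepsilon\{\|\rho(0)\|\ge\delta\}\le\frac{\operatorname{vol}(\varepsilon/\sqrt\delta)}{\varepsilon^d\,\mathsf n(\varepsilon)}\le C_\delta .\tag{8}$$
So vague limit points exist, and they are carried by $\mathcal K_0$. They are nonzero, because the mass of the compact set $\{\|\rho(0)\|\ge1/2\}$ tends to $c_0$.

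Over a chart $\Omega$, the map $J$ extends continuously to $\mathcal K$ by $J_\xi=U(k+\varepsilon\xi)^*\rho(\xi)U(k+\varepsilon\xi)$. It is injective on the part of $\mathcal K_0$ over $\Omega$.

Consider a box in the target space of $J$ whose closure lies in $\mathcal O=\{k\in\Omega,\ J_0\ne0\}$. By (S3), its $J_*\mathfrak m_\varepsilon$-measure is eventually zero or asymptotic to a constant times powers of $\varepsilon$ and $|\log\varepsilon|$. It is bounded by (8), so it converges. Approximation by step functions shows that $J_*\mathfrak m_\varepsilon$ converges vaguely on $\mathcal O$.

All limit points of $\mathfrak m_\varepsilon$ thus have the same image under $J$. By injectivity they agree over $\Omega$. Hence $\mathfrak m_\varepsilon$ converges to a measure $\mathfrak m$ on $\mathcal K_0\cap\mathcal K^\times$.

### Local traces

We may assume $f\ge0$. For small $\varepsilon$,
$$X:=f(A_\varepsilon)^{1/2}=\varphi(B_\varepsilon),$$
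where $\varphi$ is continuous and vanishes below some $b_0>1/c$. With $\|\cdot\|_2$ denoting the Hilbert–Schmidt norm,
$$\sum_jf(a_j(\varepsilon))=\|X\|_2^2<\infty .$$
Let $\Lambda=1_{[0,1]}(T)$, and let $\chi_{k,\varepsilon}$ be the indicator of $k+\varepsilon\mathsf C$ modulo $\Gamma^*$. Put
$$\Phi(k,\varepsilon)=\|X\Lambda\chi_{k,\varepsilon}\|_2^2,\qquad \Phi(P)=\|\varphi(B_P)1_{\mathsf C}(D)\|_2^2 .$$
The second quantity is the integrand in (b). Since $\int_{\mathcal B}\chi_{k,\varepsilon}\,dk=\varepsilon^d$,
$$\|X\Lambda\|_2^2=\varepsilon^{-d}\int_{\mathcal B}\Phi(k,\varepsilon)\,dk .\tag{9}$$

**Lemma 8.** *If $(k_n,\varepsilon_n)\to P$, then $\Phi(k_n,\varepsilon_n)\to\Phi(P)<\infty$.*

*Proof.* Put $\varphi_i(t)=t^{-i}\varphi(t)$, so that $\|\varphi_i\|_\infty\le Cb_0^{-i}$. From $B=R-BqR$ we get
$$\varphi_i(B)=\varphi_{i+1}(B)R-\varphi_i(B)\,qR .$$
Since $cb_0>1$, iteration gives
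$$\varphi(B)=-\sum_{i\ge0}\varphi_i(B)\,q\,R^{i+1}.\tag{10}$$
This holds for both $B_\varepsilon$ and $B_P$.

The normalized eigenfunctions of $T(k')$ with eigenvalue in $[0,1]$ are uniformly bounded in number. By elliptic regularity they are also uniformly bounded in sup norm. The projection $\Lambda\chi_{k,\varepsilon}$ therefore has density at most $C\varepsilon^d$ in $x$. It follows that
$$\|q_\varepsilon\Lambda\chi_{k,\varepsilon}\|_2\le C\|q\|_{L^2}.$$
Likewise $\|qR_P1_{\mathsf C}(D)\|_2\le C\|q\|_{L^2}$. Both bounds hold with $q$ replaced by any $L^2$ function.

Multiply (10) on the right by $\Lambda\chi_{k_n,\varepsilon_n}$ or by $1_{\mathsf C}(D)$, respectively. These factors commute with $R$. The resulting series converge geometrically in Hilbert–Schmidt norm, uniformly in $n$. At the cost of a uniformly small error, we may truncate them and replace the displayed factor $q$ by an $L^2$-close $\tilde q$ as in (4).

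We have $\chi_{k_n,\varepsilon_n}=I_n1_{\mathsf C}(D)I_n^*$. By (4),
$$\tilde q_{\varepsilon_n}R_{\varepsilon_n}^{i+1}\Lambda\,I_n1_{\mathsf C}(D)=I_nY_{i,n},\qquad Y_{i,n}=\tilde q\,\sigma_{i,n}(D)\,1_{\mathsf C}(D),$$
where $\sigma_{i,n}(\xi)=r_n(\xi)^{i+1}1_{[0,1]}(T(k_n+\varepsilon_n\xi))$. These symbols have bounded rank. They converge uniformly on $\mathsf C$ to $(c+P)^{-i-1}\oplus0$, because the cutoff changes $r_n$ by $O(\varepsilon_n^2)$.

Thus $Y_{i,n}\to Y_i:=\tilde qR_P^{i+1}1_{\mathsf C}(D)$ in Hilbert–Schmidt norm. All these operators have range in a fixed $\mathcal E_K$. By Lemma 7,
$$\|\varphi_i(B_{\varepsilon_n})I_nY_{i,n}-I_n\varphi_i(B_P)Y_i\|_2\to0 .$$
Finally, $\|I_nY\|_2\to\|Y\|_2$ for every Hilbert–Schmidt operator $Y$. Apply this to the finite sum $Y=\sum_i\varphi_i(B_P)Y_i$. ∎

### Part (b)

By Lemma 8 and a diagonal argument, $\Phi$ is continuous on $\mathcal K_0$. By compactness, any continuous extension of $\Phi|_{\mathcal K_0}$ to $\mathcal K$ differs from $\Phi(k,\varepsilon)$ by $o(1)$, uniformly in $k$. Hence
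$$\int\psi\,\Phi\,d\mathfrak m_\varepsilon\to\int\psi\,\Phi\,d\mathfrak m\qquad\text{for all }\psi\in C_c(\mathcal K^\times).\tag{11}$$

It remains to remove the cutoff. Let $w=\max_{\xi\in\mathsf C}\|\rho(\xi)\|$ and $\psi_\delta=\min\{1,(w/\delta-1)_+\}$. Then $\psi_\delta\in C_c(\mathcal K^\times)$, and $\psi_\delta\uparrow1$ on $\mathcal K^\times$ as $\delta\downarrow0$.

If $\psi_\delta(k,\varepsilon)<1$, then $k+\varepsilon\mathsf C$ lies in the set $G=\{k':\|\rho_{k',\varepsilon}(0)\|\le2\delta\}$. We have
$$X=\varphi_1(B_\varepsilon)(1-B_\varepsilon q_\varepsilon)R_\varepsilon,\qquad\|\varphi_1(B_\varepsilon)\|_2\le c\|X\|_2 .$$
Also $\|R_\varepsilon1_G\|\le C\delta$ and $\|R_\varepsilon(1-\Lambda)\|\le C\varepsilon^2$. With (9), these give
$$0\le\|X\|_2^2-\mathsf n(\varepsilon)\int\psi_\delta\Phi\,d\mathfrak m_\varepsilon\le\|X(1-\Lambda)\|_2^2+\|X1_G\|_2^2\le C(\varepsilon^4+\delta^2)\|X\|_2^2 .$$
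By (11), for small $\delta$ all limit points of $\|X\|_2^2/\mathsf n(\varepsilon)$ lie between the finite numbers
$$\int\psi_\delta\Phi\,d\mathfrak m\qquad\text{and}\qquad(1-C\delta^2)^{-1}\int\psi_\delta\Phi\,d\mathfrak m .$$
Letting $\delta\to0$ proves (b) by monotone convergence.

### Part (c)

The formula holds for every unit cube, unit cubes tile $\mathbb R^d$, and $\Phi$ is continuous. So $\nu_Q\ne0$ as soon as $L_P$ has negative spectrum for one $P\in\operatorname{supp}\mathfrak m$.

Fix any $P\in\operatorname{supp}\mathfrak m$. If $q$ is negative somewhere, a test function shows that $P(D)+tq$ has negative spectrum for all large $t$. This proves the first assertion.

For the second, note that $\theta>0$. The $\mathfrak m_\varepsilon$-mass of $\{\operatorname{dist}(k,\Sigma_0)\le\varepsilon|\log\varepsilon|\}$ then tends to zero, so $P\in\mathcal T_\infty$. By Lemma 6(ii), its quadratic part satisfies $P^{(2)}(\xi)\le C|\xi'|^2$, where $\xi'$ is the component of $\xi$ in $\omega^\perp$.

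In dimension $d-1\le2$, every nonzero attractive potential binds [S]. Hence $P^{(2)}(D)+q$ has negative expectation on some Schwartz function. The same is true of $\tau^2P(D/\tau)+q$ for small $\tau$, since $\tau^2P(\cdot/\tau)\to P^{(2)}$ coefficientwise.

Finally, (3) and $\mathsf n(\varepsilon/\tau)\asymp\mathsf n(\varepsilon)$ show that $\tau^2P(\cdot/\tau)\in\operatorname{supp}\mathfrak m$. ∎

## 6. Proof of Theorem 3

Fix a peak $k$ with $e\in\sigma(L_{P_k})$, and write $\Pi=\Pi_k$.

**Regularity.** Conjugating $L_{P_k}$ by a translation gives $P_k(D)+q(\cdot+t)$, whose resolvent is norm-smooth in $t$. So the resolvent of $L_{P_k}$ preserves $H^\infty$, the space of smooth vectors for translations. By contour integration, so do the eigenprojection and the reduced resolvent at $e$. The eigenspace is finite-dimensional and $H^\infty$ is dense, so the eigenfunctions lie in $H^\infty$.

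**Formal solution.** On $\mathcal D=H^\infty(\mathbb R^d_y;H^2(\mathbb R^d/\Gamma))$ let $\mathbb T_\varepsilon=T_0+\varepsilon T_1+\varepsilon^2T_2$, where
$$T_0=T(k),\qquad T_1=2s(D_x+k)\cdot D_y,\qquad T_2=s|D_y|^2+q(y).$$
We solve $\mathbb T_\varepsilon W=\varepsilon^2WM$ in formal power series. Here $W=\sum\varepsilon^nW_n$ is a row of elements of $\mathcal D[[\varepsilon]]$, and $M=\sum\varepsilon^nM_n$ is a matrix. We take $M_0=e$, and let $W_0$ be an orthonormal basis of $\ker(L_{P_k}-e)$.

Write $u_n=\Pi W_n$ and $w_n=(1-\Pi)W_n$, so that $w_0=0$. The $(1-\Pi)$-component of the equation at order $n$ reads
$$w_n=-T_0^{-1}\Big(T_1W_{n-1}+T_2w_{n-2}-\sum_iw_{n-2-i}M_i\Big).$$
By (2), the $\Pi$-component holds automatically at orders $0$ and $1$. At order $n+2$ it reads
$$\Pi T_1w_{n+1}+T_2u_n=\sum_{i\le n}u_{n-i}M_i .$$
Insert the formula for $w_{n+1}$. For $n=0$ we get $(L_{P_k}-e)u_0=0$, which holds. For $n\ge1$ we get
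$$(L_{P_k}-e)u_n=u_0M_n+\big(\text{terms determined by }u_i,\ M_i\text{ with }i<n\big).$$
Choose $M_n$ so that the right side is orthogonal to the kernel, and solve for $u_n\in H^\infty$. This completes the recursion.

Let $\mathcal G=W^*W=1+O(\varepsilon)$ be the formal Gram matrix. Replace $W$ by $W\mathcal G^{-1/2}$ and $M$ by $\mathcal G^{1/2}M\mathcal G^{-1/2}$. Then $W^*W=1$, and $\varepsilon^2M=W^*\mathbb T_\varepsilon W$ is Hermitian.

**True eigenfunctions.** Put $\tilde IW(x)=\varepsilon^{d/2}e^{ik\cdot x}W(\varepsilon x,x)$. On $\mathcal D$ we have exactly $\varepsilon^2A_\varepsilon\tilde I=\tilde I\,\mathbb T_\varepsilon$.

For $W\in H^\infty(\mathbb R^d;\mathfrak h)$ we have $\tilde IW=I_{k,\varepsilon}W+O_{L^2}(\varepsilon^\infty)$. Indeed, split the part of $\hat W$ in $|\xi|>\varepsilon^{-1/2}$ over the lattice translates of $\varepsilon^{-1}\mathcal B$. The map $\tilde I$ is isometric on each piece, and the norms of the pieces sum to $O(\varepsilon^\infty)$. So, up to $O(\varepsilon^\infty)$, the map $\tilde I$ preserves inner products and different peaks give orthogonal functions.

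Collect the functions $\tilde I\sum_{n\le N+2}\varepsilon^nW_n$ from all peaks into a row $\Psi$ of length $r$. Collect the matrices $\sum_{n\le N}\varepsilon^nM_n$ into a block diagonal Hermitian matrix $M^{(N)}(\varepsilon)$. Then
$$A_\varepsilon\Psi=\Psi M^{(N)}+O_{L^2}(\varepsilon^{N+1}),\qquad\Psi^*\Psi=1+O(\varepsilon^{N+1}).$$

By Theorem 1, exactly $r$ eigenvalues of $A_\varepsilon$ tend to $e$, and the rest of the spectrum stays away from $e$. Let $\mathsf E$ be the spectral projection of these $r$ eigenvalues. Diagonalizing $M^{(N)}$ shows that $(1-\mathsf E)\Psi=O(\varepsilon^{N+1})$ in the graph norm of $A_\varepsilon$, and hence in $H^2$. Thus $\mathsf E\Psi$ is the required basis.

After orthonormalizing this basis, the matrix of $A_\varepsilon$ in it is $M^{(N)}+O(\varepsilon^{N+1})$. The ordered eigenvalues of the two matrices therefore agree up to $O(\varepsilon^{N+1})$. By Rellich's theorem, the ordered eigenvalues of the Hermitian polynomial $M^{(N)}(\varepsilon)$ are convergent power series for small $\varepsilon\ge0$. Since $N$ is arbitrary, the theorem follows. ∎

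## 7. Proof of Theorem 4

**One dimension.** Consider $-\partial_x^2+\tau^{-1}\sum_{j\in\mathbb Z}\delta(x-j)$. As $\tau\downarrow0$, its Bloch eigenvalues and eigenprojections converge to the Dirichlet ones on $(0,1)$, by monotone convergence of forms. The eigenvalues $z^2$ satisfy the Kronig–Penney equation
$$\sin z=2\tau z(\cos k-\cos z).$$
By the implicit function theorem at $z=n\pi$, the $n$-th band function satisfies
$$\frac{E_n(k)-n^2\pi^2}{4\pi^2\tau}\to n^2\big((-1)^n\cos k-1\big)\quad\text{in }C^\infty .\tag{12}$$

For fixed $\tau$, mollifications of the delta function converge in norm as maps $H^1\to H^{-1}$ on the circle. The fibre resolvents then converge with all their $k$-derivatives. So we can choose smooth periodic potentials $v_\tau\ge0$ for which (12), and the convergence of the eigenprojections, hold for $n\le3$.

**Two dimensions.** On $(0,1)^2$ let
$$\phi_1=2\sin(\pi x_1)\sin(2\pi x_2),\qquad\phi_2=2\sin(2\pi x_1)\sin(\pi x_2).$$
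The functions $\phi_1^2,\phi_1\phi_2,\phi_2^2$ are linearly independent. Hence there is a real smooth periodic $W_p$, affine in $p\in[2,4]$, whose matrix in the basis $\phi_1,\phi_2$ is $\begin{pmatrix}p&4\\4&-p\end{pmatrix}$. Put
$$H^0=-\Delta+v_\tau(x_1)+v_\tau(x_2),\qquad H=H^0+4\pi^2\tau W_p .$$

For small $\tau$, each fibre $H(k)$ has exactly two eigenvalues inside the circle $|z-5\pi^2|=1$, and its spectrum stays away from that circle. Let $\Pi(k)$ be the corresponding projection and put
$$X(k)=(4\pi^2\tau)^{-1}(H(k)-5\pi^2)\Pi(k).$$
Define $\Pi^0$ and $X^0$ in the same way from $H^0$. Then
$$X-X^0=\frac1{2\pi i}\oint(z-5\pi^2)(H(k)-z)^{-1}W_p(H^0(k)-z)^{-1}dz=\Pi^0W_p\Pi^0+O(\tau).$$

The potentials are uniformly bounded below, so the resolvents on the contour are uniformly bounded from $H^{-1}$ to $H^1$. All their $k$-derivatives are therefore uniformly bounded. The same holds for the one-dimensional projections. Thus $X-X^0$ is bounded in $C^\infty$. So is $X^0$, by (12) and separation of variables.

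Write $c_i=\cos k_i$. The functions $\operatorname{tr}X$ and $\operatorname{tr}X^2$ converge pointwise, and hence in $C^\infty$, to the corresponding traces for
$$\begin{pmatrix}-c_1+4c_2-5+p&4\\4&4c_1-c_2-5-p\end{pmatrix}.$$
This matrix has eigenvalues
$$f_p^\pm=-5+\tfrac32(c_1+c_2)\pm\sqrt{u^2+16},\qquad u=p+\tfrac52(c_2-c_1).$$
Since $f_p^-\le-6<-4\le f_p^+$, the operator $H$ has a gap between these two bands. Its rescaled upper band function $f_{\tau,p}$ is simple and converges to $f_p^+$ in $C^\infty$, uniformly in $p$.

**Tuning the parameter.** By Cauchy–Schwarz, $\sqrt{u^2+16}\ge(3u+16)/5$, with equality only at $u=3$. So $f_3^+\ge3c_2\ge-3$, and the value $-3$ is attained only at $k_*=(\pi,\pi)$.

Use the coordinate $\kappa=k-k_*$. At $\kappa=0$ we have $\partial_2^2f_3^+=3$. For $p$ near $3$ and small $\tau$, we can therefore minimize $f_{\tau,p}$ over $\kappa_2$ in a fixed small box. This gives a unique minimizer $\kappa_2=\zeta(\kappa_1)$ and a reduced function $g_{\tau,p}(\kappa_1)$.

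The potential is real, so $f_{\tau,p}$ is even in $\kappa$. Hence $\zeta$ is odd and $g_{\tau,p}$ is even. Moreover $g_{\tau,p}\to g_p:=f_p^+(\cdot,0)$ in $C^\infty$, where
$$g_p''(0)=\frac32-\frac{5p}{2\sqrt{p^2+16}},\qquad g_3(\kappa_1)=-3+\frac{\kappa_1^4}{10}+O(\kappa_1^6).$$
The first expression changes sign at $p=3$. By the intermediate value theorem, there is $p(\tau)\to3$ with $g_{\tau,p(\tau)}''(0)=0$.

For small $\tau$, the fourth derivative of $g_{\tau,p(\tau)}$ is positive on a fixed interval about zero. So $\kappa=0$ is the unique minimum in a fixed box. By uniform convergence it is the unique global minimum.

Fix such a $\tau$ and drop the subscripts. Then
$$f(\kappa)=g(\kappa_1)+a(\kappa)\big(\kappa_2-\zeta(\kappa_1)\big)^2,\qquad a(0)>0,\qquad\zeta(\kappa_1)=\zeta'(0)\kappa_1+O(\kappa_1^3).$$
Rotating the coordinates so that $(1,\zeta'(0))$ spans the first axis gives the stated form of $E$.

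**The count.** Substitute $k=k_*+(\varepsilon^{1/2}t,\varepsilon\eta)$. Then $\varepsilon^{-2}dk=\varepsilon^{-1/2}dt\,d\eta$, and the limiting tangent is
$$P_{t,\eta}(\xi)=\beta t^4+\alpha(\xi_2+\eta)^2 .$$
The sets $\{\|\rho(0)\|\ge\delta\}$ correspond to uniformly bounded sets of $(t,\eta)$. So $\theta=1/2$, $\ell=0$, and $\mathfrak m$ is the image of $dt\,d\eta$.

Take $\mathsf C=[0,1]^2$ in Theorem 2(b). Integration in $\eta$ removes the cutoff in $D_2$. The operator $L_{P_{t,0}}$ is a direct integral over $y_1$, and the cutoff $1_{[0,1]}(D_1)$ has density $1/2\pi$. Hence
$$\nu_Q(f)=\frac1{2\pi}\iint\sum_nf\big(\beta t^4+\mu_n(y_1)\big)\,dt\,dy_1 .$$
The distribution function of this measure is the right side of the formula in Theorem 4. It is continuous in $\lambda<0$, and the $a_j(\varepsilon)$ are uniformly bounded below. So the rescaled counting functions converge to it. ∎

## References

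[AP] G. Allaire, A. Piatnitski, *Homogenization of the Schrödinger equation and effective mass theorems*, Comm. Math. Phys. 258 (2005).

[AV] S. Armstrong, R. Venkatraman, *Asymptotic expansion of the spectrum for periodic Schrödinger operators*, SIAM J. Math. Anal. 56 (2024).

[BK] G. Berkolaiko, M. Kha, *Degenerate band edges in periodic quantum graphs*, Lett. Math. Phys. 110 (2020).

[BM] E. Bierstone, P. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988).

[BS] M. Sh. Birman, T. A. Suslina, *Homogenization of a multidimensional periodic elliptic operator in a neighborhood of the edge of an internal gap*, J. Math. Sci. 136 (2006).

[CFM] V. Chabu, C. Fermanian Kammerer, F. Macià, *Wigner measures and effective mass theorems*, arXiv:1803.07319; *Effective mass theorems with Bloch modes crossings*, arXiv:2012.03549.

[CLR] G. Comte, J.-M. Lion, J.-P. Rolin, *Nature log-analytique du volume des sous-analytiques*, Illinois J. Math. 44 (2000).

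[DVW] V. Duchêne, I. Vukićević, M. I. Weinstein, Commun. Math. Sci. 13 (2015), 777–823; SIAM J. Math. Anal. 47 (2015), 3832–3883.

[FK] N. Filonov, I. Kachkovskiy, *On the structure of band edges of 2-dimensional periodic elliptic operators*, Acta Math. 221 (2018).

[GN] C. Gérard, F. Nier, *The Mourre theory for analytically fibered operators*, J. Funct. Anal. 152 (1998).

[HN] B. Helffer, J. Nourrigat, *Hypoellipticité maximale pour des opérateurs polynômes de champs de vecteurs*, Birkhäuser, 1985.

[HW] M. A. Hoefer, M. I. Weinstein, *Defect modes and homogenization of periodic Schrödinger operators*, SIAM J. Math. Anal. 43 (2011), 971–996; arXiv:1009.0922.

[K] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1976.

[Ku] P. Kuchment, *An overview of periodic elliptic operators*, Bull. Amer. Math. Soc. 53 (2016).

[LK] J. M. Luttinger, W. Kohn, *Motion of electrons and holes in perturbed periodic fields*, Phys. Rev. 97 (1955).

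[M] L. Meng, *Approximate eigenfunctions for some aperiodic crystals*, arXiv:2607.08320.

[Me] A. Melin, *Lower bounds for pseudo-differential operators*, Ark. Mat. 9 (1971).

[S] B. Simon, *The bound state of weakly coupled Schrödinger operators in one and two dimensions*, Ann. Physics 97 (1976).

[TY] Z. Tao, M. Yang, *Band edges of periodic Schrödinger operators are generically isolated and nondegenerate*, arXiv:2608.30189.

[Z] L. Zelenko, *Virtual bound levels in a gap of the essential spectrum of the Schrödinger operator with a weakly perturbed periodic potential*, arXiv:1505.07381.
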